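\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\FL}{\mathcal{F}L}
\newcommand{\eps}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\ft}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\cj}{\overline}
\newcommand{\dx}{\partial_x}
\newcommand{\dt}{\partial_t}
\newcommand{\les}{\lesssim}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title[Wiener algebra approach to NLS]
{Wiener algebra approach to the periodic cubic nonlinear Schr\"odinger equation in almost critical Fourier-Lebesgue spaces}
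\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35Q55}
\keywords{nonlinear Schr\"odinger equation; Fourier-Lebesgue space; Wiener algebra; Riccati equation}

\begin{abstract}
We give a short, self-contained proof of the theorem of Oh and Wang that the renormalized cubic nonlinear Schr\"odinger equation on the circle is globally well-posed in $\FL^p(\T)$, $1\le p<\infty$. Local solutions are constructed as absolutely convergent Fourier series in time. The global bound comes from a scalar Riccati equation, solved in the Wiener algebra, and is uniform in time for all $1\le p<\infty$. The proof uses neither normal form reductions nor perturbation determinants. In two appendices, we also recover the accompanying theorems on unconditional uniqueness and on the normal form equation.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Nonlinear Schr\"odinger equation}

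Fix $\sigma\in\{1,-1\}$, and give $\T=\R/2\pi\Z$ the Lebesgue measure of total mass one.\footnote{The problem on $\R/\Z$ is reduced to this one by $u\mapsto(2\pi)^{-1}u(x/2\pi,t/4\pi^2)$.} This note concerns the cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{NLS}
i\dt u+\dx^2u+\sigma|u|^2u=0,\qquad u|_{t=0}=u_0,
\end{equation}
and its renormalized version
\begin{equation}\label{WNLS}
i\dt u+\dx^2u+\sigma\N(u)=0,\qquad \N(u)=\Big(|u|^2-2\int_\T|u|^2dx\Big)u.
\end{equation}
The data lie in the Fourier-Lebesgue space $\FL^p=\FL^p(\T)$, with norm
\[
\|f\|_p:=\|\ft f\,\|_{\ell^p(\Z)}.
\]
Thus $\FL^2=L^2$, and $\FL^1$ is the Wiener algebra. The scaling critical exponent is $p=\infty$. It is classical that smooth data give global smooth solutions with conserved $L^2$-norm. Moreover, a smooth $u$ solves \eqref{WNLS} exactly when
\begin{equation}\label{gauge}
e^{2i\sigma t\|u_0\|_2^2}\,u(t)
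\end{equation}
solves \eqref{NLS}.

Bourgain \cite{Bo} proved global well-posedness in $L^2$. Outside $L^2$ the renormalization is necessary; see \cite{GO,OW}. Local solutions of \eqref{WNLS} in $\FL^p$, $p<\infty$, were constructed by Christ \cite{Ch2} through a power series, and by Gr\"unrock and Herr \cite{GH} through the Fourier restriction norm method. Oh and Wang \cite{OW2} extended them globally for $2\le p<\infty$, using the perturbation determinant of Killip, Vi\c{s}an, and Zhang \cite{KVZ}. In \cite{OW}, Oh and Wang rebuilt the local theory on the infinite iteration of normal form reductions from \cite{GKO}. Our purpose is to give a simpler proof of the resulting well-posedness theorem, including the global bound that \cite{OW} imports from \cite{OW2}.

\subsection{Main results}

For $p>\frac32$, the cube of an element of $\FL^p$ need not be a distribution. We use the same two notions of solution as \cite{OW}. The first is due to Christ \cite{Ch1,Ch2}.

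\begin{definition}\label{DEF:1}
A \emph{cutoff sequence} is a sequence $\{T_N\}$ of spatial Fourier multipliers whose symbols are finitely supported, are uniformly bounded, and tend to $1$ pointwise. A function $u\in C([-T,T];\FL^p)$ with $u(0)=u_0$ is a \emph{weak solution of \eqref{WNLS} in the extended sense} if, for every cutoff sequence,
\[
\sigma\N(T_Nu)\longrightarrow-(i\dt+\dx^2)u\qquad\text{in }\mathcal D'(\T\times(-T,T)).
\]
\end{definition}

\begin{definition}\label{DEF:2}
A function $u\in C([-T,T];\FL^p)$ is a \emph{sensible weak solution} of \eqref{WNLS} with data $u_0$ if every sequence of smooth solutions $u_m$ with $u_m(0)\to u_0$ in $\FL^p$ converges to $u$ in $C([-T,T];\FL^p)$, and $\N(u_m)$ has a distributional limit that does not depend on the sequence.
\end{definition}

For \eqref{NLS}, replace $\N(u)$ by $|u|^2u$. Sensible weak solutions are unique by their definition. Uniqueness among all weak solutions in the extended sense is not asserted, here or in \cite{OW}; compare \cite{Ch1}. The following statement contains \cite[Theorem 1.4]{OW}.

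\begin{theorem}\label{THM:1}
Let $1\le p<\infty$. For every $u_0\in\FL^p$ there is $u\in C(\R;\FL^p)$ which, on every interval $[-\tau,\tau]$, is both a sensible weak solution and a weak solution in the extended sense of \eqref{WNLS} with data $u_0$. The map $u_0\mapsto u$ is Lipschitz from bounded subsets of $\FL^p$ to $C([-\tau,\tau];\FL^p)$, and
\begin{equation}\label{bound}
\sup_{t\in\R}\|u(t)\|_p\le C(p,R)\qquad\text{if }\|u_0\|_p\le R.
\end{equation}
For $1\le p\le2$, the same conclusions hold for \eqref{NLS}.
\end{theorem}

For $p<2$, the bound \eqref{bound} improves the exponential bound of \cite[Appendix A]{OW}.

Two further theorems accompany this one in \cite{OW}. Neither is needed for our proof of Theorem \ref{THM:1}, and we treat them in the appendices. The first is unconditional uniqueness \cite[Theorem 1.5]{OW}, which we obtain in a larger class by a single integration by parts.

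\begin{theorem}\label{THM:2}
Let $I\ni0$ be a bounded interval. Each of \eqref{NLS} and \eqref{WNLS} has at most one distributional solution in $L^\infty(I;L^2)\cap L^3(\T\times I)$ with given data. In particular, for $1\le p\le\frac32$ the solution in Theorem \ref{THM:1} is the only one in $C(\R;\FL^p)$.
\end{theorem}

This also contains the uniqueness in $C_tH^{1/6}_x$ from \cite{GKO}, and it reaches the endpoint of the result of Herr and Sohinger \cite{HS}, who assume $u\in L^q(\T\times I)$ with $q>3$. The second is the well-posedness of the normal form equation \cite[Theorem 1.9]{OW}; see Theorem \ref{THM:3}.

\subsection{Wiener algebras in time and in space}

The shortest earlier route to global well-posedness that we know combines \cite{GH}, \cite{KVZ}, and \cite{OW2} with a persistence of regularity argument for $p<2$. We replace these by two applications of the contraction principle.

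The first takes place in time. The resonance function is integer valued, so we look for $e^{-it\dx^2}u(t)$, for small $t$, as an absolutely convergent series $\sum_ke^{ikt}v_k$ with $v_k\in\FL^p$. The Duhamel integral then acts only on the scalars $e^{ikt}$. The nonlinear estimate becomes H\"older's inequality together with the divisor count already used in \cite{GH,GKO,OW}, and Definition \ref{DEF:1} is verified by dominated convergence. Unlike \cite{OW}, we do use an auxiliary space. It is a relative of the spaces in \cite{Bo,GH}, and writing a function as a superposition of modulated free waves is the familiar transference principle. The gain from summing absolutely in $k$ is that no space for the nonlinearity, no time-restricted norms, and no convolution estimates in the modulation variables are needed.

The second takes place in space. We solve the Riccati equation
\[
r_x+zr=u+\tfrac\sigma2\,\cj u\,r^2
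\]
in $\FL^1$ and use the conservation of $\int\cj u\,r\,dx$. This conservation law is classical \cite{ZS,WSK}, and we verify it directly. The bootstrap at large $\re z$ and the subtraction of two values of $z$ come from \cite{KVZ}. Summing over integer shifts of the frequency is the idea of \cite{OW2}, developed further on the line in \cite{Kl1,HKVZ}. Klaus \cite{Kl2} has recently used the same Riccati equation, with such shifts, for the defocusing equation in $M^{\infty,1}(\R)$. Our observation is that on the circle the algebra property of $\FL^1$ bounds the whole remainder at once. This removes the trace ideals, the determinant series, and the rescaling of the torus, and one argument covers all $1\le p<\infty$.

In Section \ref{SEC:2}, we deduce Theorem \ref{THM:1} from two propositions, which are proved in Sections \ref{SEC:3} and \ref{SEC:4}. Beyond textbook analysis, we take for granted only the divisor bound and the facts on smooth solutions recalled above.

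\section{Proof of the main theorem}\label{SEC:2}

Throughout, we fix $1\le p<\infty$ and put
\[
\eps=\frac1{8p},\qquad\jb k=1+|k|,
\]
so that $\jb{k+l}\le\jb k\jb l$. Implicit constants depend only on $p$. Multilinear maps are conjugate linear in their even-numbered arguments, and a repeated argument is written once.

\subsection{Two key estimates}

Let $S(t)=e^{it\dx^2}$ and $v(t)=S(-t)u(t)$. Since
\[
n^2-(n+a)^2+(n+a+b)^2-(n+b)^2=2ab,
\]
equation \eqref{WNLS} takes the form
\begin{equation}\label{v}
\dt v=F(t,v):=i\sigma S(-t)\N(S(t)v)=\sum_{\mu\in\Z}e^{i\mu t}F_\mu(v).
\end{equation}
Here, for $\mu\ne0$, the $n$th Fourier coefficient of $F_\mu(f,g,h)$ is
\begin{equation}\label{Fmu}
i\sigma\sum_{2ab=\mu}\ft f(n+a)\,\cj{\ft g(n+a+b)}\,\ft h(n+b).
\end{equation}
Owing to the renormalization, that of $F_0(f,g,h)$ is the single term $-i\sigma\ft f(n)\cj{\ft g(n)}\ft h(n)$.

Let $X$ be the Banach space of series
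\[
v(t)=\sum_{k\in\Z}e^{ikt}v_k\qquad\text{with}\qquad\|v\|_X=\sum_{k\in\Z}\jb k^\eps\|v_k\|_p<\infty.
\]
Clearly $X\subset C(\R;\FL^p)$ and $\sup_t\|v(t)\|_p\le\|v\|_X$.

\begin{proposition}\label{PROP:1}
For each $0<T\le1$ there is a trilinear map $D\colon X^3\to X$, commuting with spatial translations, such that
\begin{equation}\label{D1}
\|D(v,w,y)\|_X\les T^{\eps/2}\|v\|_X\|w\|_X\|y\|_X,
\end{equation}
and such that, whenever $v\in X$ has finitely many spatial frequencies,
\begin{equation}\label{D2}
D(v)(t)=\int_0^tF(s,v(s))\,ds\qquad\text{for }|t|\le T.
\end{equation}
\end{proposition}

\begin{proposition}\label{PROP:2}
Smooth solutions of \eqref{NLS} and of \eqref{WNLS} satisfy \eqref{bound}.
\end{proposition}

\subsection{The renormalized cubic NLS: Proof of Theorem \ref{THM:1}}

\emph{Step 1: Local construction.}
Given $R>0$, choose $T=T(R)\le1$ with $T^{\eps/2}R^2$ sufficiently small. If $\|u_0\|_p\le R$, then by \eqref{D1} the map $v\mapsto u_0+D(v)$ preserves the closed ball of radius $2R$ in $X$ and has Lipschitz constant at most $\frac12$ there. Let $v$ be its fixed point, and call $u(t)=S(t)v(t)$, $|t|\le T$, the \emph{local solution}. For two such data,
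\begin{equation}\label{Lip}
\|v-\wt v\|_X\le2\|u_0-\wt u_0\|_p.
\end{equation}

\smallskip\noindent
\emph{Step 2: The extended sense.}
For any cutoff sequence, dominated convergence gives $T_Nv\to v$ in $X$. Hence, by \eqref{D1} and \eqref{D2},
\begin{equation}\label{cut}
\int_0^tF(s,T_Nv(s))\,ds\longrightarrow v(t)-u_0\qquad\text{in }C([-T,T];\FL^p).
\end{equation}
Applying $S(t)$ and then $i\dt+\dx^2$, we obtain $-\sigma\N(T_Nu)\to(i\dt+\dx^2)u$ in distributions. Thus the local solution satisfies Definition \ref{DEF:1}.

\smallskip\noindent
\emph{Step 3: Smooth data.}
Let $u_0$ be smooth. Apply \eqref{Lip} to $u_0$ and $u_0(\cdot+h)$, divide by $|h|$, and let $h\to0$. Fatou's lemma gives $\dx v\in X$. Since $\jb n^{-1}\in\ell^{p'}$, it follows that $T_Nv\to v$ in $C([-T,T];\FL^1)$. As $\FL^1$ is an algebra, $F(s,\cdot)$ is Lipschitz on its bounded subsets, uniformly in $s$. So \eqref{cut} shows that $v$ solves the integral form of \eqref{v} in $\FL^1$. By Gronwall's inequality, $u$ coincides with the smooth solution on $[-T,T]$.

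\smallskip\noindent
\emph{Step 4: Globalization.}
By Proposition \ref{PROP:2}, smooth solutions with $\|u_0\|_p\le R$ stay in the ball of radius $R'=C(p,R)$. By Step 3, we may apply \eqref{Lip} to them on consecutive intervals of length $T=T(R')$. This gives
\[
\sup_{|t|\le\tau}\|u(t)-\wt u(t)\|_p\le2^{1+\tau/T}\|u_0-\wt u_0\|_p.
\]
The smooth flow therefore has a unique continuous extension to $\FL^p$, which obeys the same estimate and \eqref{bound}. If smooth solutions $u_m$ converge to $u$, then
\[
\sigma\N(u_m)=-(i\dt+\dx^2)u_m\longrightarrow-(i\dt+\dx^2)u
\]
in distributions. Hence the extension consists of sensible weak solutions. Finally, for any $t_0$, Step 3 and \eqref{Lip} show that $u_m(t_0+\cdot)$ converges on $[-T,T]$ to the local solution with data $u(t_0)$. By Step 2, the convergence in Definition \ref{DEF:1} holds near every $t_0$. By a partition of unity, it holds on $\T\times\R$. \qed

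\subsection{On the cubic NLS}

Let $p\le2$, so that $\FL^p\subset L^2$. The solution $u$ just constructed conserves $M=\|u_0\|_2^2$, by approximation. Also, $M$ is Lipschitz on bounded subsets of $\FL^p$. By \eqref{gauge}, $w=e^{2i\sigma Mt}u$ is then the sensible weak solution of \eqref{NLS}, with the asserted bounds. For any cutoff sequence, $T_Nu\to u$ in $L^2$ locally uniformly in time. Hence
\[
\sigma|T_Nw|^2T_Nw=e^{2i\sigma Mt}\big(\sigma\N(T_Nu)+2\sigma\|T_Nu\|_2^2\,T_Nu\big)\longrightarrow-(i\dt+\dx^2)w
\]
in distributions. This completes the proof of Theorem \ref{THM:1}. \qed

\section{Fourier series in time: Proof of Proposition \ref{PROP:1}}\label{SEC:3}

We need one estimate for time-independent functions and one for scalar functions of time.

\begin{lemma}\label{LEM:count}
We have
\[
\Big(\sum_{\mu\in\Z}\jb\mu^{-\eps p}\|F_\mu(f,g,h)\|_p^p\Big)^{1/p}\les\|f\|_p\|g\|_p\|h\|_p.
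\]
\end{lemma}

\begin{proof}
The term $\mu=0$ is trivial. For $\mu\ne0$, the sum \eqref{Fmu} has $O(\jb\mu^\eps)$ terms by the divisor bound. The $p$th power of its modulus is therefore at most
\[
C\jb\mu^{\eps p}\sum_{2ab=\mu}|\ft f(n+a)|^p|\ft g(n+a+b)|^p|\ft h(n+b)|^p.
\]
Divide by $\jb\mu^{\eps p}$ and sum over $\mu$ and $n$, noting that $(n,a,b)\mapsto(n+a,n+a+b,n+b)$ is a bijection of $\Z^3$.
\end{proof}

\begin{lemma}\label{LEM:phi}
For $0<T\le1$ and $k\in\Z$, there is a continuous $2\pi$-periodic function $\phi_k$, equal to $\int_0^te^{iks}ds$ for $|t|\le T$, such that
\begin{equation}\label{phi}
\sum_{j\in\Z}\jb j^\eps|\ft{\phi_k}(j)|\les T^{\eps/2}\jb k^{2\eps-1}.
\end{equation}
\end{lemma}

\begin{proof}
One extension is affine on $\pm[T,2T]$ and vanishes for $2T\le|t|\le\pi$. Its derivative is bounded by $1$, so its $H^1$-norm is $O(T^{1/2})$. Since $\eps<\frac12$, this bounds the left side of \eqref{phi} by Cauchy-Schwarz. For $k\ne0$, another extension is $(e^{ikt}-1)/(ik)$, for which the left side is $O(\jb k^{\eps-1})$. Take the better of the two, and note that
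\[
\min(T^{1/2},\jb k^{\eps-1})\le T^{\eps/2}\jb k^{-(1-\eps)^2}\le T^{\eps/2}\jb k^{2\eps-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:1}]
With $k=k_1-k_2+k_3$, define
\[
D(v,w,y)(t)=\sum_{k_1,k_2,k_3}\sum_\mu\phi_{k+\mu}(t)\,F_\mu(v_{k_1},w_{k_2},y_{k_3}).
\]
By \eqref{phi} and $\jb\mu\le\jb k\jb{k+\mu}$, the $X$-norms of the terms in the inner sum add up to at most
\[
CT^{\eps/2}\jb k^\eps\sum_\mu\jb{k+\mu}^{3\eps-1}\jb\mu^{-\eps}\|F_\mu(v_{k_1},w_{k_2},y_{k_3})\|_p
\les T^{\eps/2}\jb k^\eps\|v_{k_1}\|_p\|w_{k_2}\|_p\|y_{k_3}\|_p.
\]
Here we used H\"older's inequality and Lemma \ref{LEM:count}; note that $\jb{\,\cdot\,}^{3\eps-1}\in\ell^{p'}$ because $3\eps<\frac1p$. Since $\jb k\le\jb{k_1}\jb{k_2}\jb{k_3}$, the series converges absolutely in $X$ and \eqref{D1} holds. If $v$ has finitely many spatial frequencies, only finitely many $\mu$ occur, and termwise integration gives \eqref{D2}. Lastly, each $F_\mu$ commutes with translations.
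\end{proof}

\section{Riccati equation: Proof of Proposition \ref{PROP:2}}\label{SEC:4}

By \eqref{gauge}, it is enough to consider \eqref{NLS}. With $q=\frac\sigma2\cj u$, that equation reads
\begin{equation}\label{uq}
u_t=i(u_{xx}+2u^2q),\qquad q_t=-i(q_{xx}+2q^2u).
\end{equation}
In this section $u$ is smooth, $\ka\ge1$ is a parameter, and all constants are independent of $\ka$.

\subsection{A conserved quantity}

Define two sequences on $\Z$ by
\[
K(k)=(\ka^2+k^2)^{-1/2},\qquad\rho=K*|\ft u|.
\]
Let $n\in\Z$, and let $z$ be either $\ka-in$ or $2\ka-in$. The symbol of $\Gamma=(z+\dx)^{-1}$ at frequency $k$ has modulus at most $K(k-n)$. Hence $\|\Gamma u\|_1\le\rho(n)$ and $\|\Gamma(\cj ue^{imx})\|_1\le\rho(m-n)$. Expanding $f$ in its Fourier series, we obtain
\begin{equation}\label{Gamma}
\|\Gamma(qf)\|_1\le\tfrac12\|\rho\|_{\ell^\infty}\|f\|_1.
\end{equation}

\begin{lemma}\label{LEM:Ric}
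If $\|\rho\|_{\ell^\infty}\le\frac12$, then the equation
\begin{equation}\label{Ric}
r_x+zr=u+qr^2
\end{equation}
has a unique solution with $\|r\|_1\le1$, and $\|r\|_1\le2\rho(n)$. If $u$ solves \eqref{NLS}, then
\[
\alpha(z)=\int_\T\cj u\,r\,dx
\]
is constant on any time interval on which $\|\rho\|_{\ell^\infty}\le\frac12$.
\end{lemma}

\begin{proof}
By \eqref{Gamma}, the map $r\mapsto\Gamma(u+qr^2)$ sends the closed unit ball of $\FL^1$ into the ball of radius $\frac34$, with Lipschitz constant at most $\frac12$. Its fixed point satisfies $\|r\|_1\le\rho(n)+\frac14\|r\|_1$. It is smooth in $x$ by \eqref{Ric}. The linear map $f\mapsto\Gamma(2qrf)$ has norm at most $\frac12$ on $\FL^1$. Consequently, $r$ is $C^1$ in time with values in $\FL^1$ by the implicit function theorem, and
\[
L=\dx+z-2qr
\]
is injective on $\FL^1$.

We claim that
\begin{equation}\label{rt}
r_t=iP,\qquad\text{where }P=u_x-zr_x+2uqr-q_xr^2.
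\end{equation}
Equation \eqref{Ric} and its derivatives give
\[
Lr=u-qr^2,\qquad L(r^2)=2ur-zr^2,\qquad Lr_x=u_x+q_xr^2,\qquad Lr_t=u_t+q_tr^2.
\]
Using $L(fg)=f_xg+fLg$, we find
\begin{align*}
LP&=\big[u_{xx}+(z-2qr)u_x\big]-z\big[u_x+q_xr^2\big]\\
&\quad+\big[2(uq)_xr+2uq(u-qr^2)\big]-\big[q_{xx}r^2+q_x(2ur-zr^2)\big]\\
&=(u_{xx}+2u^2q)-(q_{xx}+2q^2u)r^2.
\end{align*}
By \eqref{uq}, $L(r_t-iP)=0$, which proves \eqref{rt}. Now \eqref{uq}, \eqref{rt}, and integration by parts yield
\begin{align*}
\frac d{dt}\int_\T qr\,dx&=i\int_\T\big(-q_{xx}r+qu_x-zqr_x-qq_xr^2\big)dx\\
&=i\int_\T q_x\big(r_x-u+zr-qr^2\big)dx=0.\qedhere
\end{align*}
\end{proof}

\subsection{Comparison with the Fourier-Lebesgue norm}

Since $r=\Gamma(u+qr^2)$, we have
\begin{equation}\label{alpha}
\alpha(z)=\sum_k\frac{|\ft u(k)|^2}{z+ik}+\int_\T\cj u\,\Gamma(qr^2)\,dx.
\end{equation}
Consider the conserved quantities
\[
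\beta(n)=\re\big(\alpha(\ka-in)-\tfrac12\alpha(2\ka-in)\big),\qquad n\in\Z.
\]
The first term of \eqref{alpha} contributes $Q(n)^2$ to $\beta(n)$, where
\[
Q=\big(W*|\ft u|^2\big)^{1/2},\qquad W(k)=\frac\ka{\ka^2+k^2}-\frac\ka{4\ka^2+k^2}\sim\ka^{-1}\jb{k/\ka}^{-4}.
\]
We measure $u$ by the norm
\[
Y=Y(u)=\ka^{-1/p}\|Q\|_{\ell^p}.
\]

\begin{lemma}\label{LEM:comp}
We have $\|\rho\|_{\ell^\infty}\les Y$ and
\begin{equation}\label{equiv}
\ka^{-\frac12-\frac1p}\|u\|_p\les Y\les\ka^{-\min(\frac1p,\frac12)}\|u\|_p.
\end{equation}
If $\|\rho\|_{\ell^\infty}\le\frac12$, then also
\begin{equation}\label{error}
\ka^{-1/p}\big\||\beta-Q^2|^{1/2}\big\|_{\ell^p}\les Y^2.
\end{equation}
\end{lemma}

\begin{proof}
The lower bound in \eqref{equiv} follows from $W(0)\sim\ka^{-1}$. For $p\ge2$, the upper bound is Young's inequality in $\ell^{p/2}$, since $\|W\|_{\ell^1}\les1$. For $p\le2$, it follows from $Q^p\le W^{p/2}*|\ft u|^p$ and $\sum_kW(k)^{p/2}\les\ka^{1-p/2}$.

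Put $H=K*Q$. Since $\|K\|_{\ell^{s'}}\les_s\ka^{-1/s}$ for $1\le s<\infty$, Young's inequality with $s=p$ and $s=3p$ gives
\begin{equation}\label{H}
\|H\|_{\ell^\infty}\les Y,\qquad\|H\|_{\ell^{3p/2}}\les\ka^{\frac2{3p}}Y.
\end{equation}
The sequences $K$ and $W$, and hence $Q$, change by at most a bounded factor under a shift of length at most $\ka$. Moreover, $K\sim W\sim\ka^{-1}$ on $[-\ka,\ka]$. Therefore $K\les K*W$ and $Q\les H$ pointwise. For any bounded sequence $c\ge0$, the Cauchy-Schwarz inequality now gives
\begin{equation}\label{avg}
K*(|\ft u|c)\les K*W*(|\ft u|c)\le\|W*c^2\|_{\ell^\infty}^{1/2}\,H.
\end{equation}
With $c=1$, this shows that $\rho\les H\les Y$. With $c(k)=|\ft u(m-k)|$, for which $W*c^2=Q(m-\cdot)^2$, it shows that
\[
\Big|\int_\T\cj u\,\Gamma(\cj ue^{imx})\,dx\Big|\le\sum_kK(k-n)|\ft u(k)||\ft u(m-k)|\les\|Q\|_{\ell^\infty}H(n)\les YH(n),
\]
uniformly in $m$. Expand $r^2$ in \eqref{alpha} in its Fourier series and use $\|r^2\|_1\le4\rho(n)^2\les H(n)^2$. We obtain
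\[
|\beta(n)-Q(n)^2|\les YH(n)^3.
\]
Together with \eqref{H}, this proves \eqref{error}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:2}]
The function $Y(t)=Y(u(t))$ is continuous, by \eqref{equiv}. Let $\delta=\delta(p)>0$ be small, and suppose that $Y\le\delta$ between the times $0$ and $t$. Then $\|\rho\|_{\ell^\infty}\le\frac12$ there, so $\beta$ is conserved. Hence, pointwise in $n$,
\[
Q(t)\le Q(0)+|\beta-Q(0)^2|^{1/2}+|\beta-Q(t)^2|^{1/2}.
\]
By \eqref{error}, $Y(t)\le Y(0)+CY(0)^2+CY(t)^2$. If $C\delta\le\frac13$, this implies $Y(t)\le2Y(0)$.

By \eqref{equiv}, we can choose $\ka=\ka(p,R)$ so that $Y(0)\le\delta/4$ whenever $\|u_0\|_p\le R$. By continuity, $Y(t)\le\delta/2$ for all $t\in\R$. The lower bound in \eqref{equiv} then gives \eqref{bound}.
\end{proof}

\appendix

\section{On unconditional uniqueness: Proof of Theorem \ref{THM:2}}

Proving uniqueness by integration by parts in time goes back to \cite{BIT}. In \cite{GKO,OW} this is repeated infinitely often. One step suffices because the resulting operator maps into $\FL^{3/2}$ even when one argument lies only in $\FL^\infty$.

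For $\Lambda\ge1$, put
\[
G=\sum_{|\mu|\le\Lambda}e^{i\mu t}F_\mu,\qquad B=\sum_{|\mu|>\Lambda}\frac{e^{i\mu t}}{i\mu}F_\mu.
\]

\begin{lemma}\label{LEM:B}
For each $l\in\{1,2,3\}$, we have
\[
\|G(f_1,f_2,f_3)\|_{3/2}\le C_\Lambda\prod_j\|f_j\|_2,\qquad
\|B(f_1,f_2,f_3)\|_{3/2}\les\Lambda^{-1/10}\|f_l\|_\infty\prod_{j\ne l}\|f_j\|_2.
\]
The bounds remain true with absolute values inside the sums defining $G$ and $B$.
\end{lemma}

\begin{proof}
On the Fourier side, $G$ is a finite sum of products of translates, so the first bound is clear. Let $c_j=|\ft{f_j}|$ and $\omega(a)=|a|^{-9/10}\mathbf 1_{a\ne0}$. The multiplier of $B$ is bounded by $\Lambda^{-1/10}\omega(a)\omega(b)$. As $\omega\in\ell^{6/5}$, convolution with $\omega$ maps $\ell^2$ to $\ell^3$ and $\ell^{6/5}$ to $\ell^{3/2}$. Bound $c_l$ by its supremum. For $l=2$, what remains is $(\omega*c_1)(\omega*c_3)$, a product of two $\ell^3$ sequences. For $l=3$, it is $\omega*\big(c_1(\omega*c_2)\big)$, where $c_1(\omega*c_2)\in\ell^{6/5}$ by H\"older's inequality. The case $l=1$ is symmetric.
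\end{proof}

Let $u,\wt u$ solve \eqref{WNLS} in the stated class with the same data, and let $v,\wt v$ be as in \eqref{v}. Put $w=v-\wt v$ and $g(t)=1+\|u(t)\|_{L^3}+\|\wt u(t)\|_{L^3}$, so that $g^3\in L^1(I)$. The Fourier coefficients of $v$ and $\wt v$ are absolutely continuous. The embeddings $L^1\subset\FL^\infty$ and $\FL^{3/2}\subset L^3$ give
\begin{equation}\label{dt}
\|\dt v\|_\infty+\|\dt\wt v\|_\infty\les g^3,\qquad\|\dt w\|_\infty\les g^2\|u-\wt u\|_{L^3}\le g^2\|w\|_{3/2}.
\end{equation}
Integration by parts yields
\begin{equation}\label{IBP}
v(t)-u_0=B(v)\Big|_0^t+\int_0^t\big\{G(v)-B(\dt v,v,v)-B(v,\dt v,v)-B(v,v,\dt v)\big\}ds.
\end{equation}
To justify this, let $T_N$ be the Fej\'er means and integrate by parts in $\int_0^tF(s,T_Nv)\,ds$, which is a finite sum. Each Fourier coefficient of this integral converges to that of $v(t)-u_0$, because $T_Nu\to u$ in $L^3(\T\times I)$. The right side converges coefficientwise by Lemma \ref{LEM:B}, \eqref{dt}, and dominated convergence.

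By \eqref{IBP} and Lemma \ref{LEM:B}, $v-u_0$ is bounded in $\FL^{3/2}$. So is $\wt v-u_0$, and hence so is $w$. Let $M$ bound the $L^2$-norms of both solutions. Subtract the two identities \eqref{IBP} and apply Lemma \ref{LEM:B}, always placing the time derivative in $\FL^\infty$. With \eqref{dt} and $\|w\|_2\le\|w\|_{3/2}$, we get
\[
\|w(t)\|_{3/2}\le C\Lambda^{-1/10}M^2\|w(t)\|_{3/2}+C_{\Lambda,M}\Big|\int_0^tg(s)^3\|w(s)\|_{3/2}\,ds\Big|.
\]
For large $\Lambda$, Gronwall's inequality gives $w=0$.

For \eqref{NLS}, multiply $u$ by $\exp(-2i\sigma\int_0^t\|u(s)\|_2^2\,ds)$. This injective transformation preserves the class and produces a solution of \eqref{WNLS}. Finally, $\FL^p\subset L^3$ for $p\le\frac32$. In that range the solution of Theorem \ref{THM:1} is therefore distributional, and the last assertion follows. \qed

\section{On the normal form equation}

We first define the equation of \cite{OW} by recursion, grouping the terms by their total phase $m$ instead of by trees. Fix $\Lambda\ge1$ (called $K$ in \cite{OW}), and let $L_j=((2j+1)\Lambda)^{8p}$ be the thresholds used there. Starting from $P^{(1)}_m=\mathbf 1_{m\ne0}F_m$, set
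\begin{gather*}
B^{(j)}_m=\frac{\mathbf 1_{|m|>L_j}}{im}P^{(j)}_m,\\
P^{(j+1)}_m(f_1,\dots,f_{2j+3})=-\sum_{l=1}^{2j+1}\sum_{\mu\ne0}B^{(j)}_{m+(-1)^l\mu}\big(f_1,\dots,F_\mu(f_l,f_{l+1},f_{l+2}),\dots,f_{2j+3}\big).
\end{gather*}
Then put
\[
\N_0^{(j+1)}=\sum_me^{imt}B^{(j)}_m,\qquad\N_1^{(j)}=\sum_{|m|\le L_j}e^{imt}P^{(j)}_m.
\]
Let $\RR^{(1)}=F_0$, and let $-\RR^{(j+1)}$ be the sum of the $2j+1$ operators obtained by inserting $F_0$ in one argument of $\N_0^{(j+1)}$. The normal form equation is
\begin{equation}\label{NF}
v(t)=u_0+\sum_{j\ge2}\N_0^{(j)}(v)\Big|_0^t+\int_0^t\sum_{j\ge1}\big(\N_1^{(j)}+\RR^{(j)}\big)(v)\,ds.
\end{equation}

\begin{theorem}\label{THM:3}
Let $1\le p<\infty$, $\|u_0\|_p\le R$, and $\Lambda\ge\Lambda_0(p,R)$. On every interval $I\ni0$, equation \eqref{NF} has exactly one solution in $C(I;\FL^p)$. It is $S(-t)u(t)$, where $u$ is the solution of \eqref{WNLS} in Theorem \ref{THM:1}.
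\end{theorem}

As in \cite{KOY,Ki}, we derive all the multilinear bounds by induction from one trilinear bound.

\begin{proof}
Let $A_j$ be the best constant in
\[
\Big\|\jb m^{-\eps}\|P^{(j)}_m(f_1,\dots,f_{2j+1})\|_p\Big\|_{\ell^{2p}_m}\le A_j\prod_l\|f_l\|_p.
\]
Lemma \ref{LEM:count} gives $A_1\les1$. The sequence $b_j(m)=\mathbf 1_{|m|>L_j}\jb m^{2\eps-1}$ satisfies
\[
\|b_j\|_{\ell^{(2p)'}}\les L_j^{-1/(4p)}=((2j+1)\Lambda)^{-2}.
\]
Since $\jb\mu\le\jb m\jb{m\pm\mu}$, the operator norms on $\FL^p$ obey
\[
\jb m^{-\eps}\|B^{(j)}_{m\pm\mu}\|\les A_j\,b_j(m\pm\mu)\jb\mu^{-\eps}.
\]
Lemma \ref{LEM:count} and Young's inequality $\ell^{(2p)'}*\ell^p\subset\ell^{2p}$ thus give $A_{j+1}\les A_j/(2j+1)$. Hence $A_j\le C^j/j!$, uniformly in $\Lambda$. By H\"older's inequality in $m$,
\begin{equation}\label{NFb}
\|\N_0^{(j+1)}\|+\|\RR^{(j+1)}\|\les\Lambda^{-2}\frac{C^j}{j!},\qquad\|\N_1^{(j)}\|\les L_j^2\,\frac{C^j}{j!},
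\end{equation}
and the sums over $m$ converge absolutely. Both series in \eqref{NF} are therefore continuous in $(t,v)$ and Lipschitz in $v$ on bounded sets of $\FL^p$, uniformly in $t$. Choose $\Lambda_0$ so that the first has Lipschitz constant at most $\frac12$ on the ball of radius $C(p,R)+1$.

For existence, let $v$ be a smooth solution of \eqref{v}, and put $\N^{(j)}=\sum_me^{imt}P^{(j)}_m$. For fixed $j$ all multipliers are bounded, so the frequency sums converge absolutely. We have $\dt v=\N^{(1)}(v)+\RR^{(1)}(v)$, and the product rule gives
\[
\N^{(j)}(v)=\N_1^{(j)}(v)+\dt\big[\N_0^{(j+1)}(v)\big]+\RR^{(j+1)}(v)+\N^{(j+1)}(v).
\]
Here $-\N^{(j+1)}(v)$ is the sum of the $2j+1$ terms obtained by inserting $\N^{(1)}(v)$ in one argument of $\N_0^{(j+1)}(v)$. As $\|\N^{(1)}(v)\|_p\le\|v\|_1^3$, it tends to zero in $\FL^p$ by \eqref{NFb}, locally uniformly in time. Thus smooth solutions satisfy \eqref{NF}, and so do their limits.

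For uniqueness, let $v=S(-t)u$, and suppose that another solution $\wt v\in C(I;\FL^p)$ agrees with $v$ at a time $t_0$. Near $t_0$, both lie in the ball chosen above, so
\[
\|v(t)-\wt v(t)\|_p\le\tfrac12\|v(t)-\wt v(t)\|_p+C_{\Lambda,R}\Big|\int_{t_0}^t\|v-\wt v\|_p\,ds\Big|.
\]
By Gronwall's inequality, the set $\{t\in I:v(t)=\wt v(t)\}$ is open in $I$. It is also closed and contains $0$, so it is all of $I$.
\end{proof}

\end{document}
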